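# Upper bounds on the critical temperature of lattice bosons: proving its suppression near the Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and quantum Monte Carlo simulations show that the critical temperature $T_c$ of lattice bosons drops near the Mott insulator. On the cubic lattice, proofs have been confined to very weak tunnelling, high temperature or hard-core particles. Here we prove a comparison inequality for the Green function of the Bose-Hubbard model, valid for any repulsion, temperature and trap. It implies that the mean-field critical temperature is an upper bound at every chemical potential, and that each mean-field Mott lobe lies inside the true one. It also characterizes the normal phase exactly by a test on a finite lattice. At unit filling we obtain a Mott gap for $U/J>18+12\sqrt2\simeq34.97$. The numerical threshold is $29.34$, and the earlier explicit guarantee was about $400$, for a truncated model. For $U/J\ge42$ we prove that $T_c$ vanishes at unit filling and tends to zero as this filling is approached.

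---

Repulsion turns a lattice superfluid into a Mott insulator [1,2]. Quantum Monte Carlo (QMC) simulations of the cubic lattice at unit filling place the transition at $U/J=29.34(2)$ and find that $T_c$ vanishes there [3]. Trotzky *et al.* observed the downshift of $T_c$ by matching time-of-flight images to QMC data [4], and later experiments refined the comparison [5]. These determinations rely on fits and finite samples, while mean-field theory [1,6] has come without a bound on its error.

Much less has been proved. Expansions cover high temperature or sufficiently small $J/U$ [7]. Fernández, Fröhlich and Ueltschi established a Mott phase at low temperature with at most two atoms per site, and their stated constants require $U/J\gtrsim400$ [8]. Mean-field theory has been justified in the limit of infinite connectivity [9], and upper bounds on $T_c$ exist for the dilute continuum gas [10]. Two recent works are closest to ours. Heeney, Lis, Ryan and Ueltschi proved a Simon-Lieb inequality [11] for hard-core bosons by switching paths in a dimer model [12]. Grover bounded the Mott gap of the fermionic Hubbard model using particle-hole loops [13], which also appear in refs. [8,14].

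In this paper, we treat the Bose-Hubbard model with finite $U$ and unrestricted occupations. We show that it, too, is a limit of dimer models, by a device in the spirit of ref. [15]. We then adapt the switching argument of ref. [12] to compare two different Hamiltonians. Finally, two-sided bounds on the density convert the results to fixed filling. All proofs are given in the Methods.

*Bose-Hubbard Model and Comparison Inequality.* On a finite lattice $\Lambda$, let

$$
\hat H=-\sum_{i,j}h_{ij}\,\hat a_i^\dagger\hat a_j+\frac U2\sum_i\hat n_i(\hat n_i-1),\qquad U>0 .
$$

The matrix $h$ is real and symmetric, with $h_{ij}\ge0$ for $i\neq j$. In a cubic optical lattice, $h_{ij}=J$ for neighbours and $h_{ii}=\mu_i$ is the local chemical potential. We set $k_B=1$ and $\beta=1/T$. The Green function

$$
G_{ij}(\tau)=Z^{-1}\,{\rm Tr}\big[e^{-(\beta-\tau)\hat H}\hat a_i\,e^{-\tau\hat H}\hat a_j^\dagger\big],\qquad0<\tau<\beta,
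$$

is nonnegative and is extended periodically. It gives the density matrix $\langle\hat a_j^\dagger\hat a_i\rangle=G_{ij}(\beta^-)$ and the susceptibility $\chi_{ij}=\int_0^\beta G_{ij}\,d\tau$.

**Theorem 1.** *Let $G$ and $G'$ belong to two such matrices $h$ and $h'$, with the same $U$ and $T$. For $S\subseteq\Lambda$, put $D_{kl}=|h_{kl}-h'_{kl}|$ if both $k$ and $l$ lie in $S$, $D_{kl}=h_{kl}+h'_{kl}$ if exactly one does, and $D_{kl}=0$ otherwise. Then for $i\in S$ and all $j$,*

$$
G_{ij}(\tau)\le\mathbf 1_{j\in S}\,G'_{ij}(\tau)+\sum_{k,l}\int_0^\beta G'_{ik}(\tau-s)\,D_{kl}\,G_{lj}(s)\,ds .\tag{1}
$$

For ideal bosons with $S=\Lambda$ and $h\ge h'$ entrywise, Eq. (1) is Dyson's equation and holds with equality. Its use is that $h'$ can describe a small, solvable system that retains the full interaction.

*Phase Diagram at Fixed Chemical Potential.* The simplest choice is an isolated site, with occupation probabilities $p_k\propto e^{-\beta[Uk(k-1)/2-\mu k]}$ and susceptibility

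$$
\chi_{\rm at}(\mu,T)=\sum_{k\ge0}(k+1)\,\frac{p_k-p_{k+1}}{Uk-\mu}.\tag{2}
$$

Terms with $\mu=Uk$ are defined by continuity. The equation $6J\chi_{\rm at}=1$ is the mean-field phase boundary [6].

**Theorem 2.** *On a cubic lattice in any trap, suppose that $\varphi=6J\max_i\chi_{\rm at}(\mu_i,T)<1$. Then, with $|i-j|$ the graph distance,*

$$
G_{ij}(\tau)\le(\langle\hat n_j\rangle+1)\,\varphi^{|i-j|},
$$

*and no single-particle orbital holds more than $(\max_j\langle\hat n_j\rangle+\varphi)/(1-\varphi)$ atoms on average.*

For classical spins, mean-field bounds also follow from four-point inequalities [16]. Miyao's inequalities for bosons [17] may therefore offer a second route to Theorem 2, but we are not aware that it has been taken.

For the homogeneous gas we use periodic lattices of side $L\ge3$ and write $\chi_L=\sum_j\chi_{ij}$. We call the gas *normal* if $\sup_\tau G_{ij}$ decays exponentially in $|i-j|$, uniformly for large $L$. We define $T_c$ as the supremum of the temperatures at which it is not normal, or zero if there are none. Condensation is impossible above $T_c$.

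**Theorem 3.** *The homogeneous gas has the following properties.*

*(a) It is normal if and only if $24J\chi_L<L-2$ for some $L$.*

*(b) At fixed $U$, $T$ and $L$,*

$$
|\chi_L^{-1}(\mu,J)-\chi_L^{-1}(\mu',J')|\le|\mu-\mu'|+6|J-J'| .
$$

*(c) For an integer $\bar n\ge1$, consider the mean-field lobe*

$$
U(\bar n-1)<\mu<U\bar n,\qquad6J\chi_0<1,\qquad\chi_0=\frac{\bar n+1}{U\bar n-\mu}+\frac{\bar n}{\mu-U(\bar n-1)} .
$$

*Throughout it, $T_c=0$ and every ground state has exactly $\bar nL^3$ atoms. In particular, for $U/J>u_*=18+12\sqrt2$, the charge gap at unit filling is at least $\sqrt{U^2-36UJ+36J^2}$.*

*(d) On the line $\mu=(\sqrt2-1)U$, with $u=U/J$ between $u_*/2$ and $u_*$,*

$$
T_c\le\frac{(\sqrt2-1)\,U}{\ln[u/(u_*-u)]}.\tag{3}
$$

By (a), every normal point can be certified on a finite lattice. By (a) and (b), the susceptibility diverges whenever the boundary of the normal phase is approached by varying $\mu$ or $J$. Clusters do improve on mean-field theory. Two sites already prove that the gas is normal at low $T$ for $U=34.4J$ and $\mu=14.2J$, where mean-field theory predicts a superfluid (see Methods).

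*Suppression of $T_c$ at Fixed Filling.* The filling $n$ is now prescribed, and $\mu$ is adjusted for each $T$ and $L$. Theorem 3 does not suffice here, because thermal excitations might push $\mu$ out of the lobe. The next result excludes this.

**Theorem 4.** *Let $U\ge42J$. The gas is normal whenever*

$$
|n-1|\le0.1\,\exp\!\Big[-\frac{16.8\,J}{\min(T,6J)}\Big].\tag{4}
$$

*Hence $T_c=0$ at $n=1$, and for $0<|n-1|\le0.006$,*

$$
T_c\le\frac{16.8\,J}{\ln(0.1/|n-1|)} .\tag{5}
$$

*There is also an absolute constant $c>0$ such that the gas is normal whenever*

$$
|n-1|\le c\,\min(1,T/J)^{3/2}\,e^{-220J^2/(UT)} .\tag{6}
$$

The density-driven Mott transition occurs exactly at $n\to1$, so Eq. (5) proves that $T_c$ goes to zero at a true Mott transition. At small doping, Eq. (6) gives $T_c\le\max(CJ|n-1|^{2/3},\,220J^2/U)$ with an absolute constant $C$. The exponent $2/3$ is the one expected for a dilute gas of extra particles or holes.

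*Conclusions and Outlook.* The collapse of $T_c$ near the Mott insulator follows from the Bose-Hubbard Hamiltonian without approximation or numerical input. Theorem 2 applies directly to trapped clouds such as those of ref. [4]. It limits the coherence length at every temperature with $\varphi<1$, which bears on the question of how sharp the interference peaks of a hot cloud can be [18].

The bounds are one-sided. They do not prove that a superfluid exists, and they do not replace QMC as an estimate of $T_c$. The threshold $u_*$ lies 19% above the numerical value, and the vanishing of $T_c$ exactly at the tip of the true lobe remains unproved. Evaluating Eq. (1) on larger clusters offers a systematic way to tighten the bounds.

## Methods

### A. Switching inequality for permanents.

For a nonnegative square matrix $B$ with positive permanent, let $g(v,u)={\rm per}\,B^{(u,v)}/{\rm per}\,B$, where $B^{(u,v)}$ lacks row $u$ and column $v$. Define $g'$ likewise from a second such matrix $B'$.

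Fix an index set $\mathcal S\ni v$. Let $C=\min(B,B')$ entrywise on $\mathcal S\times\mathcal S$ and $C=0$ elsewhere, and write $B=C+E$ and $B'=C+E'$. We claim that

$$
g(v,u)\le\mathbf 1_{u\in\mathcal S}\,g'(v,u)+\sum_{r\in\mathcal S\ {\rm or}\ c\in\mathcal S}g'(v,r)\,(E+E')_{rc}\,g(c,u).\tag{7}
$$

Multiply by ${\rm per}\,B\;{\rm per}\,B'$. The left side becomes a sum over pairs of matchings between rows and columns. The first matching misses row $u$ and column $v$, and the second is perfect. Expand each edge weight into a *common* part $C$ and a *marked* part, which is $E$ in the first matching and $E'$ in the second.

In the union of the two matchings, only column $v$ and row $u$ have degree one, so an alternating path joins them. Follow it from $v$.

1. Suppose all its edges are common. Then $u\in\mathcal S$. Exchange these edges between the matchings. The first becomes perfect, and the second misses row $u$ and column $v$. This pair contributes to the first term of Eq. (7).
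2. Otherwise let $(r,c)$ be the first marked edge. One of its ends lies in $\mathcal S$. Exchange the edges that precede it, and delete it. Whichever matching contained it, the first now misses row $u$ and column $c$, and the second misses row $r$ and column $v$. Together with the deleted weight $E_{rc}$ or $E'_{rc}$, this pair contributes to the sum in Eq. (7).

Both operations preserve weights. The exchanged path is exactly the component of column $v$ in the new pair. The original pair can therefore be recovered, given the deleted edge and the matching it came from. The map is injective, which proves Eq. (7).

### B. Permanent representation and proof of Theorem 1.

Divide $[0,\beta)$ into $m$ steps of length $\epsilon$, with $m$ so large that $P=1+\epsilon h$ is nonnegative. Give every site $M=\lceil1/(\epsilon U)\rceil$ slots. On the indices $(i,t,\sigma)\in\Lambda\times\mathbb Z_m\times\{1,\dots,M\}$, let $B=1+A$, where the only nonzero entries of $A$ are

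$$
A_{(i,t+1,\sigma),(j,t,\sigma')}=P_{ij}/M .
$$

Then ${\rm per}\,B$ is a sum over families of closed world lines that never share a slot.

Let $\Gamma(P)$ be the second quantization of $P$. Suppose that $N$ given slots are used at each of two consecutive times, with site occupations $\mathbf n$ and $\mathbf n'$. The ways of joining them have total weight

$$
M^{-N}\sqrt{\mathbf n!\,\mathbf n'!}\;\langle\mathbf n'|\Gamma(P)|\mathbf n\rangle,\qquad\mathbf n!=\prod_in_i! .
$$

There are $\prod_i\binom M{n_i}$ choices of slots at each time. Hence

$$
{\rm per}\,B={\rm Tr}\,[\hat Q\,\Gamma(P)]^m,\qquad\hat Q=\prod_i\prod_{k=0}^{\hat n_i-1}\Big(1-\frac kM\Big).
$$

Deleting a row starts a world line, and deleting a column ends one. After summation over the slot, the same count replaces $\hat Q$ at that time by $\sqrt M\,\hat Q\hat a_j^\dagger$ or $\sqrt M\,\hat a_i\hat Q$, respectively. If the two times coincide, it gives $M\hat a_i\hat Q\hat a_j^\dagger$.

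In each $N$-particle sector, $\hat Q\Gamma(P)=1-\epsilon\hat H+O(\epsilon^2)$ and

$$
\|\hat Q\|\,\|\Gamma(P)\|\le\exp\!\Big[\epsilon\|h\|N-\frac{N^2/|\Lambda|-N}{2M}\Big].
$$

Since $m/M\to\beta U$, the sums over $N$ converge uniformly in $m$. The Lie product formula then shows that

$$
G^\epsilon_{ij}(t,t')=\frac1M\sum_{\sigma,\sigma'}g\big((i,t,\sigma),(j,t',\sigma')\big)
$$

differs from $G_{ij}(\epsilon(t-t'))$ by an amount that tends to zero uniformly. Equal times are read as $0^+$.

Construct $B'$ from $h'$ in the same way, and let $\mathcal S$ contain all indices with site in $S$. The entries of $E+E'$ that occur in Eq. (7) are $\epsilon D_{kl}/M$, between consecutive times. Summing over slots gives

$$
G^\epsilon_{ij}(t,0)\le\mathbf 1_{j\in S}\,G'^{\,\epsilon}_{ij}(t,0)+\epsilon\sum_{s,k,l}G'^{\,\epsilon}_{ik}(t,s+1)\,D_{kl}\,G^\epsilon_{lj}(s,0).
$$

The limit $m\to\infty$ is Eq. (1). ∎

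### C. Proof of Theorems 2 and 3.

Fix $j$ and put $F_i=\sup_\tau G_{ij}(\tau)$. The spectral representation shows that $G_{jj}$ is convex on $(0,\beta)$ and that $G_{ij}^2\le G_{ii}G_{jj}$. Thus $F_j=\langle\hat n_j\rangle+1$, and $G_{ij}\le n+1$ in the homogeneous gas.

*Theorem 2.* Take $S=\{i\}$ and let $h'$ be the diagonal part of $h$. For $i\ne j$, Eq. (1) gives $F_i\le(\varphi/6)\sum_{l\sim i}F_l$, summed over the neighbours of $i$. So $F$ is largest at $j$, and iteration gives the stated decay. Summing the same inequality gives $\sum_{i\ne j}F_i\le F_j\,\varphi/(1-\varphi)$. The largest eigenvalue of the density matrix is at most its largest row sum, which proves the second claim. ∎

*Cluster test.* Suppose that each site $i$ of the homogeneous gas has a pair $(S,h')$, a translate of one fixed finite system, with

$$
\varphi=\sum_{k,l}\chi'_{ik}D_{kl}<1.\tag{8}
$$

Let $S$ and its neighbours lie within distance $\ell$ of $i$. Equation (1) bounds $\max F$ by $\sup G'/(1-\varphi)$. It also gives $F_i\le\varphi\max_{|l-i|\le\ell}F_l$ for $|i-j|>\ell$. Hence the gas is normal.

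*Part (a).* A normal gas has bounded $\chi_L$, so the condition holds for large $L$.

Conversely, suppose it holds for some $L$. Inside any larger lattice, let $h'$ describe a periodic cube of side $L$ around $i$, decoupled from the other sites. Let $S$ be the cube of radius $r$ about $i$, with $0\le r\le(L-3)/2$. Then $D=2J$ on the bonds leaving $S$, and $D=0$ elsewhere.

These bond sets are disjoint for different $r$, and each site lies on six bonds. Thus $\sum_r\varphi(r)\le12J\chi_L$. There are at least $(L-2)/2$ values of $r$, so one of them satisfies Eq. (8).

*Part (b).* Put $d=|\mu-\mu'|+6|J-J'|$. Take $S=\Lambda$ in Eq. (1), sum over $j$ and integrate over $\tau$. This gives $\chi_L\le\chi'_L+d\,\chi'_L\chi_L$. Divide by $\chi_L\chi'_L$, and repeat with the two systems exchanged.

*Part (c).* In Eq. (2), the coefficient $(k+1)/|Uk-\mu|$ increases with $k$ for $k<\bar n$ and decreases for $k\ge\bar n$. In each range the differences $|p_k-p_{k+1}|$ sum to at most $p_{\bar n}$. Therefore

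$$
\chi_{\rm at}\le p_{\bar n}\,\chi_0 .\tag{9}
$$

Theorem 2 now gives $T_c=0$ in the lobe. Part (b) with $J'=0$ gives $\chi_L\le\chi_0/(1-6J\chi_0)$ at all temperatures.

Next take $S=\Lambda$, $i=j$ and $\tau\to\beta$ in Eq. (1). It yields $n-n'\le d\,\chi'_L\,(n+1)$, and likewise with the systems exchanged. So at fixed $L$, the $T\to0$ limit of the filling is continuous on the lobe.

As a function of $\mu$, this limit is a step function with plateaus in $L^{-3}\mathbb Z$. It is therefore constant on the connected lobe and equals its value $\bar n$ at $J=0$. A ground state with any other atom number would produce a step. The charge gap is the width of the plateau, which is at least the distance between the two roots of $6J\chi_0=1$.

*Part (d).* On this line $6J\chi_0=u_*/u$, and $p_1\le1/(1+e^{-\beta\mu})$. By Eq. (9), Theorem 2 applies once $1+e^{-\beta\mu}>u_*/u$. This gives Eq. (3). ∎

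*Two sites.* Set $J=1$, $U=34.4$ and $\mu=14.2$, so that $6\chi_0>1.01$. An isolated pair of neighbours has the ground state $c|11\rangle+s(|20\rangle+|02\rangle)/\sqrt2$. Its energy without the $\mu$ term is $E_2=(U-\sqrt{U^2+16})/2$, and $s/c=-E_2/2$. As $T\to0$, Eq. (8) for this pair becomes

$$
\varphi=5\Big[\frac{(c+s)^2}{\mu-1-E_2}+x^{\mathsf T}(H_3-\mu-E_2)^{-1}x\Big],
$$

$$
H_3=\begin{pmatrix}U-2&-\sqrt3\\-\sqrt3&3U\end{pmatrix},\qquad x=\frac1{\sqrt2}\begin{pmatrix}2c+s\\\sqrt3\,s\end{pmatrix}.
$$

The two terms in the bracket are below $0.0838$ and $0.1158$, so $\varphi<0.998$.

### D. Particle-hole loops and bounds on the filling.

Let $(\mu,J)$ lie in the first lobe, and put $\Delta_p=U-\mu$ and $\Delta_h=\mu$. Expanding $Z$ in $J$ gives a sum over periodic occupation histories. A history carries its on-site Boltzmann weight, a factor $J$ per hop, and a factor $n_i$ per jump $n_i\to n_i-1$. The square roots pair up because each level is crossed equally often in both directions.

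Draw an empty site as a hole line directed backward in time. Draw a site with $m=n_i-1\ge1$ as $m$ particle lines directed forward. Each hop then joins an incoming line to an outgoing one.

As in the Feynman-Kac representation [19], we average over which of the $m$ lines ends at a downward jump. We also average over the permutations that join the lines at $\tau=\beta$ to those at $\tau=0$. The lines close into loops $\gamma$, and

$$
Z=e^{\beta\mu L^3}\sum_{k\ge0}\frac1{k!}\int d\nu(\gamma_1)\cdots d\nu(\gamma_k)\;\Phi(\gamma_1,\dots,\gamma_k).
$$

The ideal measure $\nu$ assigns $J$ to each hop, $2e^{-s\Delta_p}$ to each particle segment of length $s$, and $e^{-s\Delta_h}$ to each hole segment. A loop without hops that winds $w$ times around the time circle has weight $e^{-w\beta\Delta_{p,h}}/w$.

The interaction $\Phi$ vanishes if a hole line overlaps any line, itself included. Otherwise

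$$
\Phi=\exp\!\Big[-\frac U2\sum_i\int m_i(m_i-1)\,d\tau\Big]\prod\frac{m+1}{2m}.
$$

The product runs over the ends of particle segments, with $m$ counted just before the end.

Thus $\Phi$ never increases when a loop is added, and it factorizes over families that do not overlap. Let $\Omega$ be the random loop configuration. Singling out one loop gives, for $F\ge0$,

$$
\Big\langle\sum_{\gamma\in\Omega}F(\gamma)\Big\rangle=\int d\nu(\gamma)\,F(\gamma)\Big\langle\frac{\Phi(\Omega\cup\gamma)}{\Phi(\Omega)}\Big\rangle\le\int F\,d\nu .\tag{10}
$$

Removing the loops of a set $\mathcal B$ from the argument of $\Phi$ gives

$$
{\rm Prob}(\Omega\cap\mathcal B=\emptyset)\ge e^{-\nu(\mathcal B)} .\tag{11}
$$

The ideal measure can be summed. Let $t=2J\sum_\alpha\cos k_\alpha$, and write $\langle\cdot\rangle_{\mathbf k}$ for the Brillouin-zone average. A segment has Fourier transform $\tilde g=2/(\Delta_p-i\omega)+1/(\Delta_h+i\omega)$. The loops with hops therefore have mass $-\sum_\omega\langle\ln(1-t\tilde g)\rangle_{\mathbf k}$ per site, summed over Matsubara frequencies. We have

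$$
1-t\tilde g=\frac{(\varepsilon_p-i\omega)(\varepsilon_h+i\omega)}{(\Delta_p-i\omega)(\Delta_h+i\omega)},\qquad\varepsilon_p=\Delta_p-t-\zeta,\qquad\varepsilon_h=\Delta_h-\zeta,
$$

$$
\zeta(t)=\tfrac12\Big[U-t-\sqrt{U^2-6Ut+t^2}\Big].
$$

These are the mean-field particle and hole energies [6], and both are positive in the lobe. The function $\zeta$ is increasing and convex. Its Taylor coefficients are nonnegative, because $\zeta=t+(t\zeta+\zeta^2)/U$.

Doing the frequency sum and adding the loops without hops gives the total mass per site,

$$
\mathcal P=\big\langle\beta\zeta-\ln(1-e^{-\beta\varepsilon_p})-\ln(1-e^{-\beta\varepsilon_h})\big\rangle_{\mathbf k}.
$$

At fixed $U$, a loop with signed winding $w$ has weight proportional to $e^{\beta\mu w}$. Under $\nu$, the total positive and negative windings per site are therefore $\langle f_p\rangle_{\mathbf k}$ and $\langle f_h\rangle_{\mathbf k}$, where $f_{p,h}=1/(e^{\beta\varepsilon_{p,h}}-1)$. The number of hops per site is

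$$
R=J\partial_J\mathcal P=\beta\big\langle t\zeta'+t|\varepsilon_p'|f_p+t|\varepsilon_h'|f_h\big\rangle_{\mathbf k}.
$$

In every configuration, $N-L^3$ is the total signed winding. Equation (10) bounds the winding of either sign from above. By Eq. (11), a given site takes part in no hop with probability at least $e^{-R}$, and its occupation then has the atomic distribution $p_k$. Consequently

$$
n-1\ge e^{-R}p_2-\langle f_h\rangle_{\mathbf k},\qquad1-n\ge e^{-R}p_0-\langle f_p\rangle_{\mathbf k}.\tag{12}
$$

### E. Proof of Equation (4).

The filling increases with $\mu$. It suffices to find an interval of $\mu$ on which Theorem 2 applies uniformly and over which the filling covers the window (4). We replace zone sums by integrals. The final inequalities are strict, so they persist for large $L$.

*Reference point.* Take units with $6J=1$, and let $U=7$ and $\beta\ge1$. Consider $(\Delta_p,\Delta_h)=(2.6,4.4)$ and $(5.4,1.6)$. Since $\zeta(1)=3-\sqrt2$, in each case one branch has $\varepsilon(1)>0$. The other, which we call stiff, has $\varepsilon(1)>2.8$.

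The odd moments of $t$ vanish, and the even moments of positive order are at most $\langle t^2\rangle_{\mathbf k}=1/6$. Any $F$ with nonnegative Taylor coefficients thus obeys

$$
\langle F(t)\rangle_{\mathbf k}\le\tfrac56F(0)+\tfrac1{12}[F(1)+F(-1)].\tag{13}
$$

This gives $\langle t\zeta'\rangle_{\mathbf k}\le(20/\sqrt8-22/\sqrt{92})/24<0.2$. On the stiff branch, $\varepsilon(-1)\ge\varepsilon(0)\ge\varepsilon(1)+1.58$. Applying Eq. (13) to $e^{-\beta\varepsilon}$ then gives

$$
\langle f_{\rm stiff}\rangle_{\mathbf k}\le\frac{1+11e^{-1.58}}{12\,(1-e^{-2.8})}\,e^{-2.8\beta}<0.29\,e^{-2.8\beta}.
$$

Both branches are concave and decreasing, so $\varepsilon(t)\ge|\varepsilon'(t)|(1-t)$. Also $\beta\varepsilon f\le1$ always, and $\beta\varepsilon f<0.182$ on the stiff branch. Put $t_+=\max(t,0)$. Watson's integral $\langle1/(1-t)\rangle_{\mathbf k}=1.51638\ldots$ [20] and Jensen's inequality give

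$$
\Big\langle\frac{t_+}{1-t}\Big\rangle_{\mathbf k}=0.51638\ldots+\frac12\Big\langle\frac{|t|}{1+|t|}\Big\rangle_{\mathbf k}\le0.5164+\frac1{2(\sqrt6+1)}<0.662 .
$$

Hence $R\le0.2\beta+1.182\times0.662<0.2\beta+0.79$.

At the first point $p_2\ge e^{-2.6\beta}/1.1$, and at the second $p_0\ge e^{-1.6\beta}/1.25$. Equation (12) yields, respectively,

$$
n-1>0.12\,e^{-2.8\beta},\qquad1-n>0.6\,e^{-2.8\beta}.\tag{14}
$$

*Temperatures $T\le U/7$.* For general $U\ge42J$, take $\max(6J,T)$ as the unit of energy. Then $6J\le1$, $\beta\ge1$ and $U\ge7$. The interval $1.6\le\mu\le U-2.6$ lies in the lobe.

At each endpoint, $\nu$ is bounded by the corresponding reference measure, since $J$ is no larger and $\Delta_{p,h}$ are no smaller. The bounds on $R$ and $\langle f_{\rm stiff}\rangle_{\mathbf k}$ therefore persist, as do those on $p_0$ and $p_2$. So Eq. (14) holds at the endpoints, and the window (4) is covered.

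*Temperatures $T\ge U/7$.* Now $T\ge6J$. The interval $9.6J\le\mu\le22U/35$ lies in the lobe. For $\mu\le9.6J$, the $k=0$ term of Eq. (2) is at most $\beta(p_0+p_1)/2\le\beta/2$. The remaining terms sum to at most $2/(U-9.6J)$, so $6J\chi_{\rm at}<0.88$. Theorem 2 thus covers all $\mu\le22U/35$.

It remains to bound the filling at $\mu=22U/35$ from below. Condition on all hops. The history of a site is then fixed up to an integer shift. Its time-averaged occupation $y$ ranges over a translate of $\mathbb Z$, with weight

$$
W(y)\,e^{-(y-y_0)^2/(2s)},\qquad y_0=\frac\mu U+\frac12,\qquad s=\frac TU .
$$

Here $W$ is the product of matrix elements, set to zero if an occupation is negative. It is nondecreasing in $y$, so replacing it by $1$ can only lower the mean of $y$. Poisson summation then gives

$$
n\ge y_0-\frac{4\pi s\sum_{k\ge1}k\,e^{-2\pi^2sk^2}}{1-2\sum_{k\ge1}e^{-2\pi^2sk^2}} .
$$

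The fraction decreases for $s\ge1/7$ and is below $0.1216$ at $s=1/7$. Hence $n>1.0069>1+0.1\,e^{-2.8}$. This proves Eq. (4), and Eq. (5) follows by solving for $T$. ∎

### F. Proof of Equation (6).

Take $6J=1$ and $U\ge7$. All constants below are absolute. By Eq. (4), we need only treat $T$ below a small constant.

Choose $\mu$ in the lobe such that $\varepsilon_p(1)=T$. Then $\varepsilon_h(1)\ge\sqrt8-T$. Both slopes $|\varepsilon'|$ lie between $1/2$ and $5$, so $\langle f_p+f_h\rangle_{\mathbf k}=O(T^{3/2})$ and $R=\beta\langle t\zeta'\rangle_{\mathbf k}+O(1)$. Under $\nu$, the mean number of lines through a space-time point is

$$
q=-T(\partial_{\Delta_p}+\partial_{\Delta_h})\mathcal P=q_0+O(T^{3/2}),\qquad q_0=-2\langle\partial_U\zeta\rangle_{\mathbf k},
$$

where $U=\Delta_p+\Delta_h$.

Let $\gamma$ be a loop of winding one with $j$ hops and only particle segments. It does not overlap itself. Any loop that overlaps it either covers the starting point of one of its segments, or has a segment whose earlier endpoint lies on $\gamma$. If $j=0$, any point of $\gamma$ serves as the starting point. These loops have mass at most $(j+1)q+R$.

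By Eq. (11), the ratio in Eq. (10) has mean at least $e^{-(j+1)q-R}$. The loops $\gamma$ with $j$ hops have mass $e^{-\beta\Delta_p}\langle(2\beta t)^j\rangle_{\mathbf k}/j!$ per site. Summing over $j$, the positive winding per site is at least

$$
e^{-q-R-\beta\Delta_p}\big\langle\exp(2\beta e^{-q}t)\big\rangle_{\mathbf k}\ge c_1T^{3/2}e^{-\beta X},\qquad X=\zeta(1)-1+\langle t\zeta'\rangle_{\mathbf k}+2q_0 .
$$

Here we used $e^{-q}t\ge1-q-(1-t)$ and $\langle e^{-2\beta(1-t)}\rangle_{\mathbf k}\ge c_2T^{3/2}$.

The quantity $X$ is a power series in $1/U$ with nonnegative coefficients and no constant term. At $U=7$, Eq. (13) gives $X<0.586+0.2+0.077$. Hence $X<6.05/U$, which is below $220J^2/U$ in the original units.

The negative winding per site is $O(e^{-2.8\beta})$, which is negligible in comparison at small $T$. Thus $n-1\ge\tfrac12c_1T^{3/2}e^{-\beta X}$.

For holes, choose $\varepsilon_h(1)=T$ and use loops of winding $-1$ made of hole segments. The same steps bound $1-n$, with $q_0$ in place of $2q_0$. The interval between the two chemical potentials lies in the lobe, which proves Eq. (6). ∎
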